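\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{c}}}
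\newcommand{\rH}{\mathrm{H}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\modA}{\mathrm{mod}(A)}
\newcommand{\tors}{\mathbf{tors}(A)}
\newcommand{\Zg}{\mathbf{Zg}}
\newcommand{\ZgInt}{\mathbf{Zg}^{[0,1]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Wide intervals and closed rigid sets via Serre subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\def\theequation{\Alph{equation}}

\begin{abstract}
Let $A$ be a left artinian ring. Angeleri H\"ugel, Laking and Sentieri have shown that the wide intervals in the lattice of torsion pairs in $\modA$ correspond to the closed rigid sets of two-term complexes in the Ziegler spectrum of $\D(A)$, and that the arrows of the Hasse quiver correspond to the closed rigid sets with exactly two completions. We give a short proof of both theorems, which uses neither cosilting theory nor mutation. It relies only on the Happel--Reiten--Smal\o\ tilt of $\modA$ and on the classical foundations of the Ziegler spectrum. The parametrisation of torsion pairs by maximal rigid sets, on which the original proof is built, comes out as the case of an interval with one element.
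\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a finite-dimensional algebra $A$, two-term silting complexes parametrise the functorially finite part of the lattice $\tors$ of torsion pairs in $\modA$ \cite{AIR}. Angeleri H\"ugel, Laking and Sentieri found a parametrisation of the whole lattice, valid for every left artinian ring \cite{ALS1}. They attach to each torsion class $\bt$ a closed subset $\N_\bt$ of the Ziegler spectrum of the derived category $\D(A)$, and they show that the sets obtained in this way are the maximal rigid sets of two-term complexes of injectives. In the sequel \cite{ALS2} they describe all closed rigid sets, in terms of the wide intervals of Asai and Pfeifer \cite{AP}. This theory is surveyed in \cite{Ang}. Another route to the parametrisation of torsion pairs, through exact structures, is due to Schlegel \cite{Sch}, and criteria for mutability are given in \cite{EHW}.

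The proof in \cite{ALS2} runs through mutation. By \cite{ALSV}, a wide interval gives a mutation of cosilting complexes, which exchanges injective envelopes of simple objects in two Grothendieck hearts. These envelopes are classified in \cite[Sec.~4]{ALS2} by means of left almost split maps. They are then located in an approximation triangle for an injective cogenerator, and a computation of supports shows that the interval is determined by the points which the mutation leaves fixed \cite[Sec.~5]{ALS2}.

In this note we show that all of these steps can be omitted. We also take no result from \cite{ALS1}, \cite{ALS2} or \cite{ALSV} as input to the two theorems below. The facts we quote are collected in Section~\ref{sec:prelim}; they concern arbitrary compactly generated triangulated categories and arbitrary tilted hearts.

\subsection*{The interval of a rigid set (Section~\ref{sec:interval})}
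We take as the definition of $\N_\bt$ the two vanishing conditions
\[\Hom(\bt,\mu)=0\quad\text{and}\quad\Hom(\bt^{\perp},\mu[1])=0\]
on an indecomposable pure-injective two-term complex $\mu$. It is then a tautology that the torsion classes $\bs$ for which $\N_\bs$ contains a given set $\M$ form an interval $[\bu_\M,\bt_\M]$. This interval is non-empty exactly when $\M$ is rigid, and in that case it is wide by the five lemma.

\subsection*{Wide intervals and closed rigid sets (Section~\ref{sec:main})}
Our goal is the following result, which is \cite[Thm.~A]{ALS2}.

{\bf Theorem A.} (Theorem~\ref{thm:main})
\emph{Let $A$ be a left artinian ring. The maps $[\bu,\bt]\mapsto\N_\bu\cap\N_\bt$ and $\M\mapsto[\bu_\M,\bt_\M]$ are mutually inverse bijections between the wide intervals of $\tors$ and the closed rigid sets. A torsion class $\bs$ lies in $[\bu_\M,\bt_\M]$ if and only if the maximal rigid set $\N_\bs$ contains $\M$.}

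Both directions are proved in the tilt $\cH_\bu$ of $\modA$ at the lower end of the interval. For a wide interval $[\bu,\bt]$, the category $\bt\cap\bu^\perp$ is a Serre subcategory of $\cH_\bu$. It pulls back to a Serre subcategory of finitely presented functors on perfect complexes, so the theorem of Herzog and Krause supplies enough points to recover it. Conversely, a closed set is defined by the vanishing of morphisms between perfect complexes. For a closed rigid set $\M$ and $\bu=\bu_\M$, the images of these morphisms in $\cH_\bu$ are modules in $\bt_\M$. Hence the interval determines $\M$.

\subsection*{Arrows of the Hasse quiver (Section~\ref{sec:arrows})}
The same tools give \cite[Thm.~B]{ALS2}.

{\bf Theorem B.} (Theorem~\ref{thm:arrows})
\emph{For a closed rigid set $\M$, the torsion class $\bt_\M$ covers $\bu_\M$ if and only if $\M$ lies in exactly two maximal rigid sets, if and only if $\M$ is maximal among the closed rigid sets that are not maximal rigid.}

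We do not reprove the results of \cite{ALSV,ALS2} on exchange triangles and on critical and special points; see Remark~\ref{rem:mutation}. Several of our lemmas have counterparts in \cite{ALS1,ALSV}, which we point out as they occur. What is new is the direct passage from these elementary statements to the two theorems. Section~\ref{sec:example} illustrates the argument for the Kronecker algebra.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The setup}
The ring $A$ is left artinian, so the finitely generated left modules form a length category $\modA$. Subcategories are full and closed under isomorphisms, modules are viewed as complexes in degree $0$, and $\Hom$ between complexes is taken in $\D(A)$. We use the following notation.

\begin{tabular}{l p{13cm}}
$\D^{\le n}$, $\D^{\ge n}$ & The complexes with no cohomology in degrees $>n$, respectively $<n$.\\
$\Db$ & The complexes with finitely generated total cohomology.\\
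$\Dc$ & The perfect complexes, that is, the compact objects of $\D(A)$.\\
$\Zg$ & The Ziegler spectrum of $\D(A)$, whose points are the indecomposable pure-injective objects up to isomorphism.\\
$\ZgInt$ & The points of $\Zg$ that are \textbf{two-term}, that is, isomorphic to a complex of injective modules $I^0\to I^1$ in degrees $0$ and $1$.
\end{tabular}

A subset $\M\subseteq\ZgInt$ is \textbf{rigid} if $\Hom(\nu,\mu[1])=0$ for all $\mu,\nu\in\M$. It is \textbf{maximal rigid} if it is maximal among the rigid subsets of $\ZgInt$. The word \textbf{closed} always means closed in $\Zg$.

In $\modA$, the torsion classes are the subcategories closed under quotients and extensions, and the torsion-free classes are those closed under submodules and extensions. We identify a torsion pair $(\bu,\bv)=(\bu,\bu^\perp)$ with its torsion class, and we write $\bu X$ for the torsion part of a module $X$. For torsion classes $\bu\subseteq\bt$, the interval $[\bu,\bt]$ is \textbf{wide} if $\bt\cap\bv$ is a wide subcategory of $\modA$, meaning that it is closed under kernels, cokernels and extensions. Note that for any $\bu\subseteq\bt$ and $X\in\modA$ we have
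\begin{equation}\label{eq:recover}
X\in\bt\iff X/\bu X\in\bt\cap\bv .
\end{equation}

\subsection{The Ziegler spectrum}
The additive contravariant functors from $\Dc$ to abelian groups form a locally coherent Grothendieck category $\mathrm{Mod}(\Dc)$. Let $\mathrm{mod}(\Dc)$ be its abelian subcategory of finitely presented functors, and put $\y Y=\Hom(-,Y)|_{\Dc}$ for $Y\in\D(A)$. The following facts are classical.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item \cite[Sec.~1]{Kr00} If $\mu$ is pure-injective, then $\y\mu$ is injective, and every morphism $g\colon Y\to\mu$ with $\y g=0$ is zero. Every indecomposable injective functor is isomorphic to $\y\mu$ for some $\mu\in\Zg$.
\item \cite{Kr02} The closed subsets of $\Zg$ are the sets $\{\mu\mid\Hom(\X,\y\mu)=0\}$ with $\X\subseteq\mathrm{mod}(\Dc)$.
\item \cite[Thm.~3.8]{Her}, \cite[Thm.~4.2]{Kr97} If $\X$ is a Serre subcategory of $\mathrm{mod}(\Dc)$ and $F\in\mathrm{mod}(\Dc)$ is not in $\X$, then there is an indecomposable injective functor $E$ with $\Hom(\X,E)=0$ and $\Hom(F,E)\neq0$.
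\item \cite{Fre}, \cite[Sec.~2]{Kr00} Every covariant cohomological functor $h$ from $\Dc$ to an abelian category is isomorphic to $\bar h\circ\y$ for an exact functor $\bar h$ on $\mathrm{mod}(\Dc)$.
\end{enumerate}
\end{theorem}

We will use (2)--(4) in the following form, which is contained in Krause's fundamental correspondence \cite{Kr02}.

\begin{corollary}\label{cor:krause}
\begin{enumerate}
\item The closed subsets of $\Zg$ are the sets $\{\mu\mid\Hom(\varphi,\mu)=0\text{ for all }\varphi\in I\}$, where $I$ is a class of morphisms in $\Dc$.
\item Let $h\colon\Dc\to\mathcal A$ be a cohomological functor and $\cS$ a Serre subcategory of the abelian category $\mathcal A$. Let $\Z$ be the set of all $\mu\in\Zg$ such that $\Hom(P,\mu)=0$ whenever $P\in\Dc$ and $h(P)\in\cS$. Then $\Z$ is closed, and an object $P\in\Dc$ satisfies $\Hom(P,\Z)=0$ if and only if $h(P)\in\cS$.
\end{enumerate}
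\end{corollary}
\begin{proof}
(1) Completing a presentation to a triangle shows that the finitely presented functors are the images $\Img\y\varphi$ of morphisms $\varphi$ in $\Dc$. As $\y\mu$ is injective, $\Hom(\Img\y\varphi,\y\mu)$ is the image of $\Hom(\varphi,\mu)$.

(2) The set $\Z$ is closed by (1), applied to identity morphisms. If $h(P)\notin\cS$, apply Theorem~\ref{thm:classical}(3) to $\X=\bar h^{-1}(\cS)$ and $F=\y P$. We obtain $E\cong\y\mu$ with $\mu\in\Zg$, and by Yoneda's lemma $\mu\in\Z$ and $\Hom(P,\mu)\ne0$.
\end{proof}

\subsection{Two-term complexes}
For a two-term complex $\mu=(I^0\to I^1)$ and any module $X$, we have $\Hom(X,\mu[i])=0$ for $i\ne0,1$, and there is a natural exact sequence
\begin{equation}\label{eq:fourterm}
0\to\Hom(X,\mu)\to\Hom_A(X,I^0)\to\Hom_A(X,I^1)\to\Hom(X,\mu[1])\to0 .
\end{equation}
Thus the functor $\Hom(-,\mu)\cong\Hom_A(-,\rH^0\mu)$ on modules is left exact, and $\Hom(-,\mu[1])$ is right exact.

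\begin{lemma}\label{lem:twoterm}
If $\mu\in\D(A)$ satisfies $\Hom(X,\mu[i])=0$ for all $X\in\modA$ and $i\ne0,1$, then $\mu$ is two-term.
\end{lemma}
\begin{proof}
Taking $X=A$ shows that $\mu$ has cohomology only in degrees $0$ and $1$. Choose an injective resolution $I^0\to I^1\to I^2\to\cdots$ of $\mu$ and let $J=\Ker(I^1\to I^2)$. Then $\mu\cong(I^0\to J)$, and $\Ext^1_A(X,J)\cong\Hom(X,\mu[2])=0$ for all $X\in\modA$. So $J$ is injective by Baer's criterion.
\end{proof}

\subsection{Tilted hearts}
Let $(\bu,\bv)$ be a torsion pair in $\modA$. By \cite[Sec.~I.2]{HRS}, the category
\[\cH_\bu=\{C\in\Db\mid \rH^0C\in\bv,\ \rH^1C\in\bu,\ \rH^iC=0\text{ for }i\ne0,1\}\]
is the heart of a bounded t-structure on $\Db$. In particular it is abelian, and its short exact sequences are the triangles with three terms in $\cH_\bu$. Every $C\in\cH_\bu$ fits into such a sequence
\begin{equation}\label{eq:canonical}
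0\to\rH^0C\to C\to(\rH^1C)[-1]\to0 .
\end{equation}
Let $\rH_\bu\colon\Db\to\cH_\bu$ be the associated cohomological functor. For $X\in\modA$, the triangle $\bu X\to X\to X/\bu X$ has its first term in $\cH_\bu[1]$ and its last term in $\cH_\bu$. Therefore
\begin{equation}\label{eq:values}
\rH_\bu(X)=X/\bu X,\qquad \rH_\bu(X[-1])=(\bu X)[-1],\qquad \rH_\bu(X[-i])=0\ \text{ for }i\ne0,1 .
\end{equation}

The truncation in the next lemma is the one used in \cite[Lem.~3.1]{ALS1}.

\begin{lemma}\label{lem:truncate}
For every $C\in\Db$ there is $P\in\Dc$ such that $\rH_\bu(P)\cong\rH_\bu(C)$ and $\Hom(P,\mu)\cong\Hom(C,\mu)$ for all $\mu\in\D^{\ge0}$.
\end{lemma}
\begin{proof}
Represent $C$ by a bounded above complex of finitely generated projective modules, and let $P$ be the subcomplex of terms in degrees $\ge-1$. If $K$ is the cone of $P\to C$, then both $K$ and $K[-1]$ lie in $\Db\cap\D^{\le-1}$. The functor $\Hom(-,\mu)$ vanishes on this subcategory, and by \eqref{eq:values} so does $\rH_\bu$.
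\end{proof}

\section{The interval of a rigid set}\label{sec:interval}

\begin{definition}\label{def:galois}
For a torsion pair $(\bt,\bff)$ in $\modA$ we put
\[\N_\bt=\{\mu\in\ZgInt\mid\Hom(\bt,\mu)=0\text{ and }\Hom(\bff,\mu[1])=0\}.\]
For a subset $\M\subseteq\ZgInt$ we put
\[\bt_\M=\{X\in\modA\mid\Hom(X,\M)=0\},\qquad \bv_\M=\{X\in\modA\mid\Hom(X,\M[1])=0\}.\]
By the exactness properties noted after \eqref{eq:fourterm}, $\bt_\M$ is a torsion class and $\bv_\M$ is a torsion-free class. We write $\bu_\M$ for the torsion class with $\bu_\M^\perp=\bv_\M$.
\end{definition}

For a torsion class $\bs$, the inclusion $\M\subseteq\N_\bs$ says precisely that $\bs\subseteq\bt_\M$ and $\bs^\perp\subseteq\bv_\M$. In other words,
\begin{equation}\label{eq:galois}
\M\subseteq\N_\bs\iff\bu_\M\subseteq\bs\subseteq\bt_\M .
\end{equation}

Part (1) of the next lemma is the usual argument for perpendicular categories, cf.~\cite{GL}. Part (2) is close to \cite[Rem.~2.15 and Lem.~3.5]{ALS1}.

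\begin{lemma}\label{lem:interval}
Let $\M\subseteq\ZgInt$.
\begin{enumerate}
\item The subcategory $\bt_\M\cap\bv_\M$ of $\modA$ is wide.
\item The set $\M$ is rigid if and only if $\bu_\M\subseteq\bt_\M$, if and only if $\M\subseteq\N_\bs$ for some $\bs\in\tors$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:fourterm}, a module $X\in\modA$ lies in $\bt_\M\cap\bv_\M$ if and only if $\Hom_A(X,I^0)\to\Hom_A(X,I^1)$ is bijective for every $(I^0\to I^1)\in\M$. These maps are natural transformations between exact functors, so the claim follows from the five lemma.

(2) Let $\mu,\nu\in\M$ and $N=\rH^0\nu$. Since $\Hom(\rH^1\nu,\mu[i])=0$ for $i=2,3$, the triangle $N\to\nu\to(\rH^1\nu)[-1]$ gives $\Hom(\nu,\mu[1])\cong\Hom(N,\mu[1])$. If this group vanishes, then by right exactness $\Hom(X,\mu[1])=0$ for every finitely generated submodule $X$ of $N$. The converse also holds. Indeed, any morphism from a perfect complex to $N$ factors through such an $X$. So every $g\colon N\to\mu[1]$ satisfies $\y g=0$, and $g=0$ because $\mu[1]$ is pure-injective.

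Let $\G$ be the class of finitely generated submodules of the modules $\rH^0\nu$ with $\nu\in\M$. We have shown that $\M$ is rigid if and only if $\G\subseteq\bv_\M$, that is, $\Hom_A(\bu_\M,\G)=0$. On the other hand, $\Hom(X,\nu)\cong\Hom_A(X,\rH^0\nu)$ shows that $\bt_\M=\{X\in\modA\mid\Hom_A(X,\G)=0\}$. This proves the first equivalence, and the second is \eqref{eq:galois}.
\end{proof}

\section{Wide intervals and closed rigid sets}\label{sec:main}

This section is devoted to the following statement, which contains Theorem~A.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The map $\bt\mapsto\N_\bt$ is a bijection from $\tors$ to the set of maximal rigid sets. Its inverse sends $\N$ to $\bu_\N=\bt_\N$.
\item The maps $\Phi\colon[\bu,\bt]\mapsto\N_\bu\cap\N_\bt$ and $\Psi\colon\M\mapsto[\bu_\M,\bt_\M]$ are mutually inverse bijections between the wide intervals of $\tors$ and the closed rigid sets.
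\item Let $\M$ be a rigid set. The maximal rigid sets containing $\M$ are the sets $\N_\bs$ with $\bs\in[\bu_\M,\bt_\M]$, and the closure of $\M$ is $\N_{\bu_\M}\cap\N_{\bt_\M}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The classes $\bu_\M$ and $\bt_\M$ are the ones defined in \cite[Sec.~5]{ALS2}. Moreover, the torsion pair in $\modA$ attached in \cite{ALS1,ALS2} to a maximal rigid set $\N$ is the one with torsion-free class $\bv_\N$. So (1) is the bijection of \cite{ALS1}, and our $\N_\bt$ is the set denoted by the same symbol in \cite{ALS2}.
\end{remark}

For the next three results we fix a torsion pair $(\bu,\bv)$ in $\modA$. The first says that the points of $\N_\bu$ behave like injective objects of $\cH_\bu$. For cosilting objects and their Grothendieck hearts, the corresponding statement is in \cite{AMV}.

\begin{lemma}\label{lem:exact}
Let $\mu\in\N_\bu$. The functor $\Hom(-,\mu)$ is exact on $\cH_\bu$, and $\Hom(C,\mu)\cong\Hom(\rH_\bu C,\mu)$ naturally in $C\in\Db$. In particular, for a morphism $\varphi$ in $\Db$ we have
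\[\Hom(\varphi,\mu)=0\iff\Hom(\Img\rH_\bu\varphi,\mu)=0 .\]
\end{lemma}
\begin{proof}
We have $\Hom(C[i],\mu)=0$ for all $C\in\cH_\bu$ and $i\neq0$. Indeed, this holds for $C\in\bv$ and for $C\in\bu[-1]$ by the definition of $\N_\bu$, and it follows in general from \eqref{eq:canonical}. This gives exactness.

Now let $C\in\Db$, and let $\tau$ denote truncation in the tilted t-structure. The object $\tau^{\ge1}C$ is a finite extension of negative shifts of objects of $\cH_\bu$, and $\tau^{\le-1}C$ is a finite extension of positive shifts. So $\Hom(-,\mu)$ inverts both natural maps $C\leftarrow\tau^{\le0}C\to\rH_\bu C$. The last claim follows because an exact functor preserves images.
\end{proof}

The next proposition provides all the points that we need. It takes the place of the homeomorphism in \cite[Prop.~3.2]{ALS1} between $\N_\bu$ and the spectrum of a Grothendieck heart.

\begin{proposition}\label{prop:points}
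Let $\cS$ be a Serre subcategory of $\cH_\bu$. The set
\[\N_\bu(\cS)=\{\mu\in\N_\bu\mid\Hom(\cS,\mu)=0\}\]
is closed and rigid, and an object $C\in\Db$ satisfies $\Hom(C,\N_\bu(\cS))=0$ if and only if $\rH_\bu C\in\cS$. In particular, $\N_\bu(\cS)$ determines $\cS$.
\end{proposition}
\begin{proof}
Let $\Z\subseteq\Zg$ be the closed set given by Corollary~\ref{cor:krause}(2) for $\cS$ and the restriction of $\rH_\bu$ to $\Dc$. Then
\begin{equation}\label{eq:detect}
\Hom(C,\Z)=0\iff\rH_\bu C\in\cS
\end{equation}
for all $C\in\Dc$. Taking $C=A[i]$ with $i>0$, we see from \eqref{eq:values} that $\Z\subseteq\D^{\ge0}$. By Lemma~\ref{lem:truncate}, the equivalence \eqref{eq:detect} therefore holds for all $C\in\Db$.

Again by \eqref{eq:values}, the functor $\rH_\bu$ vanishes on $X[-i]$ for $X\in\modA$ and $i\ne0,1$, on $\bu$, and on $\bv[-1]$. So \eqref{eq:detect} and Lemma~\ref{lem:twoterm} show that $\Z\subseteq\N_\bu$. Taking $C\in\cS$ in \eqref{eq:detect} gives $\Z\subseteq\N_\bu(\cS)$, and the opposite inclusion holds by Lemma~\ref{lem:exact}. Thus $\N_\bu(\cS)=\Z$. This set is rigid by Lemma~\ref{lem:interval}(2).
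\end{proof}

It remains to produce a Serre subcategory from a wide interval. The following lemma is a finitely generated version of one implication in \cite[Thm.~8.8]{ALSV}; see also \cite[Sec.~6]{AP}.

\begin{lemma}\label{lem:serre}
If $[\bu,\bt]$ is a wide interval, then $\W=\bt\cap\bv$ is a Serre subcategory of $\cH_\bu$.
\end{lemma}
\begin{proof}
A triangle whose outer terms are modules is a short exact sequence of modules, so $\W$ is closed under extensions in $\cH_\bu$. Let $0\to C'\to X\to C''\to0$ be exact in $\cH_\bu$, with $X\in\W$. The long exact cohomology sequence shows that $\rH^1C''=0$ and that
\[0\to\rH^0C'\to X\xrightarrow{\,g\,}\rH^0C''\to\rH^1C'\to0\]
is exact. So $C''$ is a module in $\bv$. It also lies in $\bt$, since $\Img g\in\bt$ and $\Coker g\cong\rH^1C'\in\bu$. Hence $g$ is a morphism in $\W$, and its kernel and cokernel lie in $\W$. It follows that $\rH^1C'\in\bu\cap\bv=0$, and $C'\cong\Ker g\in\W$.
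\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $\Phi$ is well defined and $\Psi\circ\Phi$ is the identity.}
Let $[\bu,\bt]$ be a wide interval, and put $\bv=\bu^\perp$, $\W=\bt\cap\bv$ and $\M=\N_\bu\cap\N_\bt$. Since $\bt^\perp\subseteq\bv$, a point $\mu\in\N_\bu$ lies in $\N_\bt$ if and only if $\Hom(\bt,\mu)=0$. By \eqref{eq:recover} and $\Hom(\bu,\mu)=0$, this is equivalent to $\Hom(\W,\mu)=0$. Thus
\begin{equation}\label{eq:intersection}
\N_\bu\cap\N_\bt=\N_\bu(\W).
\end{equation}
By Lemma~\ref{lem:serre} and Proposition~\ref{prop:points}, the set $\M$ is closed and rigid. Let $X\in\modA$. Applying the proposition to $X$ and to $X[-1]$, and using \eqref{eq:values}, we find
\[X\in\bt_\M\iff X/\bu X\in\W\iff X\in\bt,\qquad\quad
X\in\bv_\M\iff(\bu X)[-1]\in\W\iff X\in\bv .\]
The last equivalence holds because the objects of $\W$ are concentrated in degree $0$. Hence $[\bu_\M,\bt_\M]=[\bu,\bt]$.

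\emph{Step 2: $\Psi$ is well defined and $\Phi\circ\Psi$ is the identity.}
Let $\M$ be any rigid set, and put $\bu=\bu_\M$ and $\bt=\bt_\M$. The interval $[\bu,\bt]$ is wide by Lemma~\ref{lem:interval}. The set $\N_\bu\cap\N_\bt$ contains $\M$ by \eqref{eq:galois}, and it is closed by Step~1. We claim that it is the closure of $\M$. By Corollary~\ref{cor:krause}(1), it suffices to show that every morphism $\varphi$ in $\Dc$ with $\Hom(\varphi,\M)=0$ satisfies $\Hom(\varphi,\N_\bu\cap\N_\bt)=0$.

Let $C=\Img\rH_\bu\varphi$. By Lemma~\ref{lem:exact} we have $\Hom(C,\M)=0$, and by exactness the same holds for the two outer terms of \eqref{eq:canonical}. This means that $\rH^0C\in\bt_\M$ and $\rH^1C\in\bv_\M$. But $\rH^1C$ also lies in $\bu=\bu_\M$, so it is zero. Thus $C$ is a module in $\bt$, and $\Hom(C,\N_\bt)=0$. A second application of Lemma~\ref{lem:exact} gives $\Hom(\varphi,\N_\bu\cap\N_\bt)=0$, as claimed. In particular, $\Phi(\Psi(\M))=\M$ when $\M$ is closed. This proves (2) and the last statement of (3).

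\emph{Step 3: maximal rigid sets.}
For $\bt\in\tors$ the interval $[\bt,\bt]$ is wide, so $\Psi(\N_\bt)=[\bt,\bt]$ by Step~1. By \eqref{eq:galois}, an inclusion $\N_\bt\subseteq\N_\bs$ therefore forces $\bs=\bt$. By Lemma~\ref{lem:interval}(2), the rigid sets are exactly the subsets of the sets $\N_\bs$. This proves (1), and the first statement of (3) is now \eqref{eq:galois}.
\end{proof}

\section{Arrows of the Hasse quiver}\label{sec:arrows}

The Hasse quiver of $\tors$ has an arrow $\bt\to\bu$ when $\bt$ covers $\bu$, that is, when the interval $[\bu,\bt]$ has exactly two elements.

\begin{theorem}\label{thm:arrows}
For a closed rigid set $\M$, the following conditions are equivalent.
\begin{enumerate}
\item The torsion class $\bt_\M$ covers $\bu_\M$.
\item Exactly two maximal rigid sets contain $\M$.
\item The set $\M$ is not maximal rigid, and every strictly larger closed rigid set is maximal rigid.
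\end{enumerate}
\end{theorem}
\begin{proof}
Write $[\bu,\bt]=[\bu_\M,\bt_\M]$, $\bv=\bu^\perp$ and $\W=\bt\cap\bv$.

(1)$\Leftrightarrow$(2) This is immediate from Theorem~\ref{thm:main}(1) and (3).

(1)$\Rightarrow$(3) By (2), the set $\M$ is not maximal. If $\cL\supsetneq\M$ is closed and rigid, then $[\bu_\cL,\bt_\cL]$ is contained in $[\bu,\bt]$ by \eqref{eq:galois}, and the inclusion is strict since $\Psi$ is injective. So $\bu_\cL=\bt_\cL$, and $\cL=\N_{\bt_\cL}$ is maximal.

(3)$\Rightarrow$(1) Since $\M=\N_\bu\cap\N_\bt$ is not maximal, we have $\bu\ne\bt$. Let $\bs$ be a torsion class with $\bu\subsetneq\bs\subseteq\bt$. By \eqref{eq:recover} there are non-zero modules in $\bs\cap\bv$; let $S$ be one of least length. By Lemma~\ref{lem:serre}, every short exact sequence in $\cH_\bu$ with middle term $S$ is a short exact sequence of modules in $\W$, and so its last term lies in $\bs\cap\bv$. By the choice of $S$, it follows that $S$ is simple in $\cH_\bu$. The objects of $\cH_\bu$ having a finite filtration with all factors isomorphic to $S$ therefore form a Serre subcategory $\cS$, and $0\ne\cS\subseteq\bs\cap\bv\subseteq\W$.

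By \eqref{eq:intersection} and Proposition~\ref{prop:points} we have
\[\M=\N_\bu(\W)\subseteq\N_\bu(\cS)\subsetneq\N_\bu(0)=\N_\bu .\]
So $\N_\bu(\cS)$ is a closed rigid set which contains $\M$ and is not maximal. By (3) it equals $\N_\bu(\W)$, and the proposition gives $\W=\cS\subseteq\bs$. Hence $\bs=\bt$ by \eqref{eq:recover}.
\end{proof}

\begin{remark}\label{rem:mutation}
By \cite[Thm.~8.8 and Cor.~9.14]{ALSV}, in the form given in \cite[Sec.~3]{ALS2}, two maximal rigid sets are related by an irreducible mutation if and only if their torsion classes are joined by an arrow, and every arrow is a wide interval. We have neither used nor reproved these facts. Together with them, the theorems above also give \cite[Cor.~C]{ALS2}, as follows. If an irreducible mutation from $\N$ to $\N'$ exchanges $\mu\in\N$, then $\N\setminus\{\mu\}=\N\cap\N'$ lies in no maximal rigid set other than $\N$ and $\N'$. Conversely, suppose that $\N'$ is the only maximal rigid set other than $\N$ containing $\N\setminus\{\mu\}$. Then $\N\setminus\{\mu\}=\N\cap\N'$ is closed, so $\mu$ is isolated in $\N$, and Theorem~\ref{thm:arrows} provides an arrow between the two torsion classes.
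\end{remark}

\section{Example: the Kronecker algebra}\label{sec:example}

Let $A$ be the Kronecker algebra over an algebraically closed field, and let $\bu$ be the torsion class of preinjective modules. Then $\cH_\bu$ is equivalent to the category of coherent sheaves on $\mathbb P^1$, and $\N_\bu$ consists of the generic module $G$ and the Pr\"ufer modules $S_x[\infty]$ with $x\in\mathbb P^1$; see \cite{BK} and \cite[Ex.~8.5]{Ang}.

For a set $\Sigma$ of closed points of $\mathbb P^1$, let $\W_\Sigma$ be the category of regular modules in the tubes indexed by $\Sigma$. Inside $\cH_\bu$ it is the Serre subcategory of torsion sheaves supported in $\Sigma$. If $\bt_\Sigma$ is the torsion class generated by $\bu$ and $\W_\Sigma$, then $[\bu,\bt_\Sigma]$ is a wide interval, and \eqref{eq:intersection} reads
\[\N_\bu\cap\N_{\bt_\Sigma}=\{G\}\cup\{S_x[\infty]\mid x\notin\Sigma\}.\]
The completions of this set are indexed by the subsets of $\Sigma$, so there are exactly two when $\Sigma$ is a single point.

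Finally, the set $\M$ of all Pr\"ufer modules is rigid and has $\bu_\M=\bt_\M=\bu$. By Theorem~\ref{thm:main}(3), its closure is $\N_\bu=\M\cup\{G\}$. Thus $\Psi$ is not injective on arbitrary rigid sets.

\end{document}
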